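\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\To}{\longrightarrow}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\numberwithin{equation}{section}

\begin{document}

\title[Algebraic families in Tate--Shafarevich groups]{Algebraic families of elements of order $5$, $7$ and $9$ in Tate--Shafarevich groups of elliptic curves}
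\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any number field and let $N$ be $5$, $7$ or $9$. We construct a non-isotrivial one-parameter family of elliptic curves over $K$, together with two algebraic families of torsors, such that at every $K$-point of the parameter line the two torsors generate a subgroup $(\Z/N)^2$ of the Tate--Shafarevich group. In particular, we obtain pencils of genus one curves of period $N$ all of whose $K$-members violate the Hasse principle. The obstruction comes from a Heisenberg cover of the curve $y^2=4x^{2N}+1$.
\end{abstract}

\maketitle

\section{Introduction}

We study genus one curves over a number field $K$ that have points in every completion of $K$ but no $K$-point. Such a curve represents a nonzero element of the Tate--Shafarevich group $\sha(K,E)$ of its Jacobian $E$, and the order of this element is the period of the curve. Individual examples are plentiful. Over $\Q$, the group $\sha(\Q,E)[p]$ is known to be arbitrarily large
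\begin{itemize}
\item for $p=2$ and $p=3$, by B\"olling \cite{Bol75} and Cassels \cite{Cas64},
\item for $p=5$, by Fisher \cite{Fis01},
\item for $p=7$ and $p=13$, by Matsuno \cite{Mat07}.
\end{itemize}

The curves in these works are selected one at a time, by arithmetic conditions on a parameter. It is a different problem to make an element of $\sha$ move algebraically. By an \emph{algebraic family} we mean an elliptic curve $\bE\To U$ together with an $\bE$-torsor $\bX\To U$, where $U\subset\P^1$ is an open subscheme containing $\P^1(K)$. The question is for which $N$ the class of the fiber $\bX_\theta$ can be an element of order $N$ in $\sha(K,\bE_\theta)$ for \emph{every} $\theta\in\P^1(K)$.

Colliot-Th\'el\`ene and Poonen \cite{CTP00} initiated the study of such families and showed that non-isotrivial families of nonzero elements exist over $\Q$. Poonen \cite{Poo01} wrote down a family of plane cubics over $\Q$, which gives $N=3$. Huang and Liang \cite{HL23} obtained $N=2$ over an arbitrary number field. The last two constructions take their obstruction from del Pezzo surfaces of degree $3$ and $4$ that violate the Hasse principle. They have no counterpart in degree at least $5$, where del Pezzo surfaces satisfy the Hasse principle. We know of no family in the literature for any prime $N>3$.

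Our main result supplies such families over every number field.

\begin{thm}[Theorem \ref{thm:arith} and Lemma \ref{lem:kubert}]\label{thm:main}
Let $K$ be a number field and let $N\in\{5,7,9\}$. There exist an open subscheme $U\subset\P^1$ containing $\P^1(K)$, an elliptic curve $\bE\To U$ with nonconstant $j$-invariant, and two $\bE$-torsors $\bX_1$ and $\bX_2$ over $U$, with the following property. For every $\theta\in\P^1(K)$, the classes of $\bX_{1,\theta}$ and $\bX_{2,\theta}$ lie in $\sha(K,\bE_\theta)$ and generate a subgroup isomorphic to $(\Z/N)^2$.
\end{thm}

Since the period of a genus one curve divides the degree of each of its zero-cycles, we get the following consequence.

\begin{corollary}
Let $K$ be a number field and let $N\in\{5,7,9\}$. There is a non-isotrivial pencil of genus one curves over $K$ in which every $K$-member is smooth, has points in all completions of $K$, and carries only zero-cycles of degree divisible by $N$.
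\end{corollary}

Let us describe the method. Start with an elliptic curve containing $\mu_N$ and twist it by $\sqrt{4x^{2N}+1}$. The hyperelliptic curve $y^2=4x^{2N}+1$ has two independent \'etale $\mu_N$-covers, and these provide two Selmer classes of the twist. We lift the two covers to a single \'etale cover whose group is the Heisenberg group of order $N^3$. If one of the Selmer classes came from a rational point, that point and the Heisenberg cover would together define a class in the Brauer group of a number field. We choose the parameters so that, on every fiber, this class has nonzero local invariants exactly above one auxiliary place, and so that these invariants do not add up to zero. This contradicts the reciprocity law.

Several ingredients are borrowed. The use of two $N$-torsion classes in a family of quadratic fields goes back to Yamamoto \cite{Yam70}; see Gillibert and Levin \cite{GL12} for the geometric formulation. The Brauer class is a triple Massey product in the form given by Dwyer \cite{Dwy75}. The sum of its local invariants is modelled on R\'edei's symbol \cite{Red39} and on the cochain description of the Cassels--Tate pairing \cite{Cas62,Fis03,MS21}, although we use no property of either. The base change that confines the parameter to small $v$-adic neighborhoods is due to Colliot-Th\'el\`ene and Poonen \cite{CTP00,Poo01}. Concentrating an obstruction at one place selected by Chebotarev's theorem is how \cite{Poo09} and \cite{HL23} handle arbitrary number fields.

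The argument works for every odd $N$, but it needs an elliptic curve with a rational point of order $N$. By Mazur's theorem \cite{Maz77}, it therefore says nothing over $\Q$ about primes $N\geq11$. We do not settle that case.

\subsection*{Organization of the paper}
In \S\ref{sec:heis} we construct the Heisenberg cover and study its fibers over local fields. The arithmetic parameters are chosen in \S\ref{sec:param}. In \S\ref{sec:families} we define the families and check their geometric properties. In \S\ref{sec:arith} we prove local solvability and the nonexistence of global points.

\subsection*{Notation}
Throughout, $K$ is a number field and $N\geq3$ is an odd integer. We put $\Lambda=\Z/N$ and $\Lambda(i)=\mu_N^{\otimes i}$. Cohomology is \'etale or Galois cohomology. A finite place $v$ is identified with its normalized valuation, and $K_v$ is the completion. A \emph{local field} is a finite extension of some $\Q_p$. If $T$ is a torsor over a curve and $P$ is a point of the curve, then $T(P)$ is the fiber at $P$; we use the same notation for cohomology classes.

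\section{A Heisenberg cover of a hyperelliptic curve}\label{sec:heis}

\subsection{The curve}
Let $C$ be the smooth projective curve over $\Q$ with affine equation
\[
z(z-1)=x^{2N}.
\]
With $y=2z-1$, this reads $y^2=4x^{2N}+1$. Let $\iota(x,z)=(x,1-z)$ be the involution of the double cover $x\colon C\To\P^1$. Let $O$ be the point $(x,z)=(0,1)$, so that the fiber over $x=0$ is $\{O,\iota O\}$. Put
\[
g_1=z+x^N,\qquad g_2=z.
\]

\begin{lemma}\label{lem:alpha}
The Kummer classes of $g_1$ and $g_2$ extend to classes $\alpha_1,\alpha_2\in H^1(C,\Lambda(1))$ with the following properties.
\begin{enumerate}
\item We have $\iota^*\alpha_i=-\alpha_i$ and $\alpha_i(O)=0$.
\item The classes $\alpha_1,\alpha_2$ generate a subgroup $\Lambda^2$ of $H^1(C_{\overline{\Q}},\Lambda(1))$.
\item We have $\alpha_1\cup\alpha_2=0$ in $H^2(C,\Lambda(2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=g_1/x^N$. Then $s-1=g_2/x^N$ and $s(s-2)=g_2/x^{2N}$. Hence $\Q(C)=\Q(s,x)$ and
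\begin{equation}\label{eq:cyclic}
x^N=\frac{s-1}{s(s-2)}.
\end{equation}
So $s\colon C\To\P^1$ has degree $N$ and is totally ramified over $0,1,2,\infty$. Modulo $N$-th powers, $g_1$ and $g_2$ agree with $s$ and $s-1$. Their divisors are therefore divisible by $N$, and the classes $\alpha_i$ exist.

The products $g_1\cdot\iota^*g_1=x^N$ and $g_2\cdot\iota^*g_2=-x^{2N}$ are $N$-th powers, since $N$ is odd. Moreover $g_1(O)=g_2(O)=1$. This proves (1).

By Kummer theory, the kernel of $\overline{\Q}(s)^*/N\To\overline{\Q}(C)^*/N$ is generated by the right-hand side of \eqref{eq:cyclic}. The valuation at $s=2$ shows that this kernel meets the group $\langle s,s-1\rangle\simeq\Lambda^2$ trivially. This proves (2).

By (1), the class $\alpha_1\cup\alpha_2$ is invariant under $\iota$. As $N$ is odd, it is the pullback under $x$ of a class in
\[
H^2(\P^1_\Q,\Lambda(2))=H^2(\Q,\Lambda(2))\oplus H^0(\Q,\Lambda(1)).
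\]
The second summand vanishes because $\mu_N(\Q)=1$. Thus $\alpha_1\cup\alpha_2$ is constant. It vanishes at $O$ by (1), so it is zero.
\end{proof}

\subsection{The cover}
Let $H$ be the finite \'etale group scheme over $\Z[1/N]$ of upper unitriangular automorphisms of $\Lambda(2)\oplus\Lambda(1)\oplus\Lambda$. We write its elements as
\[
(a_1,a_2,c)=\begin{pmatrix}1&a_1&c+\frac12a_1a_2\\0&1&a_2\\0&0&1\end{pmatrix},
\qquad a_1,a_2\in\Lambda(1),\quad c\in\Lambda(2).
\]
In these coordinates the group law is
\[
(a_1,a_2,c)(a_1',a_2',c')=\bigl(a_1+a_1',\,a_2+a_2',\,c+c'+\tfrac12(a_1a_2'-a_2a_1')\bigr).
\]
Thus $H$ is a central extension of $\Lambda(1)^2$ by $\Lambda(2)$. Every $2\times2$ matrix $m$ over $\Lambda$ defines an endomorphism $[m]$ of $H$, acting by $m$ on the column $(a_1,a_2)$ and by $\det m$ on $c$. In particular, $[-1]$ is the identity on the center.

\begin{defn}
An $H$-torsor over a field $F$ is \emph{central of class} $\gamma\in H^1(F,\Lambda(2))$ if its class is the image of $\gamma$ in $H^1(F,H)$.
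\end{defn}

\begin{proposition}\label{prop:T}
There is an $H$-torsor $T\To C$ such that
\begin{enumerate}[label=(\roman*)]
\item the induced $\Lambda(1)^2$-torsor has class $(\alpha_1,\alpha_2)$;
\item $\iota^*T\simeq[-1]_*T$;
\item $T(O)$ and $T(\iota O)$ are trivial;
\item $T$ is geometrically connected.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the cohomology sequence of a central extension \cite[I, \S5.7]{Ser97}. The obstruction to lifting $(\alpha_1,\alpha_2)$ to $H$ is $\pm\alpha_1\cup\alpha_2$, which vanishes by Lemma \ref{lem:alpha}. So the set $\mathcal{T}$ of isomorphism classes of $H$-torsors satisfying (i) is nonempty. The group $H^1(C,\Lambda(2))$ acts transitively on $\mathcal{T}$, and we write the action additively. Since this group is abelian, all elements of $\mathcal{T}$ have the same stabilizer $\Sigma$.

By Lemma \ref{lem:alpha}(1), the rule $T^\dagger=[-1]_*\iota^*T$ defines an involution of $\mathcal{T}$. It satisfies $(T+c)^\dagger=T^\dagger+\iota^*c$. Choose $T_0\in\mathcal{T}$ and write $T_0^\dagger=T_0+c$. Applying the involution again gives $c+\iota^*c\in\Sigma$. As $\Sigma$ is killed by the odd integer $N$, it also contains $\frac12(c+\iota^*c)$. It follows that $T_1=T_0+\frac12c$ is fixed by the involution.

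Since $\alpha_i(O)=0$, the fiber $T_1(O)$ is central, say of class $c_0\in H^1(\Q,\Lambda(2))$. Put $T=T_1-c_0$. The constant class $c_0$ is invariant under $\iota$, so $T$ satisfies (i) and (ii). The fiber $T(O)$ is trivial, and so is $T(\iota O)$ by (ii).

By Lemma \ref{lem:alpha}(2), the geometric monodromy group of $T$ surjects onto $\Lambda(1)^2$. Its commutators then generate the center, so it is all of $H(\overline{\Q})$. This proves (iv).
\end{proof}

We fix $T$ from now on. We also fix an integer $M$ divisible by $2N$ such that $x\colon C\To\P^1$ and $T\To C$ extend to a double cover and an $H$-torsor between smooth projective curves over $\Z[1/M]$.

\subsection{Fibers over local fields}

\begin{lemma}\label{lem:local}
There is an integer $q_0$ such that the following holds for every local field $F$, with valuation $v$ and residue field $\F_q$.
\begin{enumerate}
\item There is an open neighborhood $W$ of $0$ in $F$ such that, for each $x\in W$, the two points of $C$ above $x$ are $F$-rational and the fibers of $T$ at them are trivial.
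\item Suppose that $v\nmid M$ and let $P\in C(F)$. Then $T(P)$ is unramified. It is trivial if $v(x(P))>0$.
\item Suppose that $v\nmid M$, that $q\geq q_0$ and that $q\equiv1\bmod N$. Let $\gamma\in H^1(F,\Lambda(2))$ be an unramified class of order $N$. Then there is a nonempty open set $W\subset F^*$ on which $4x^{2N}+1$ does not vanish and such that, for each $x\in W$, the two points of $C$ above $x$ are $F$-rational and the fibers of $T$ at them are central of class $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $x$ is \'etale at $O$ and $\iota O$, and $T$ has rational points above both. Apply the inverse function theorem.

(2) The point $P$ extends to an integral point of the model, so $T(P)$ is unramified and is determined by the reduction of $P$. If $v(x(P))>0$, then $P$ has the same reduction as $O$ or $\iota O$.

(3) View $\gamma$ as a class over $\F_q$, and let $T'$ be the twist $T_{\F_q}-\gamma$. By Proposition \ref{prop:T}(iv), it is a smooth projective geometrically connected curve whose genus depends only on $N$. At most $N^3(2N+4)$ of its geometric points lie above $x=0$, $x=\infty$ or the zeros of $4x^{2N}+1$. By the Weil bound, $T'$ has an $\F_q$-point outside this set as soon as $q$ exceeds a constant $q_0$.

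Let $\bar P\in C(\F_q)$ be the image of such a point. Then $T(\bar P)$ is central of class $\gamma$. So is $T(\iota\bar P)$, by Proposition \ref{prop:T}(ii) and because $[-1]$ is the identity on the center. By Hensel's lemma, the residue disc of $x(\bar P)$ serves as $W$.
\end{proof}

\section{Existence of arithmetic parameters}\label{sec:param}

Let $A$ be an elliptic curve over $K(t)$ with a $K(t)$-point of order $N$. We impose the following hypothesis.
\begin{enumerate}[label=$(*)$]
\item There are a place $v_0\nmid M$ of $K$ and an element $t_0\in K$ such that the residue field of $v_0$ has cardinality $q\geq q_0$ with $q\equiv1\bmod N$, the curve $A$ has good reduction at $t=t_0$, and $v_0(j(A_{t_0}))$ is negative and prime to $N$.
\end{enumerate}

\begin{lemma}\label{lem:kubert}
For every number field $K$ and every $N\in\{5,7,9\}$, there is such a curve $A$ that satisfies $(*)$ and has nonconstant $j$-invariant.
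\end{lemma}

\begin{proof}
We take the Tate normal form
\[
A\colon\quad Y^2+(1-\nu)XY-\lambda Y=X^3-\lambda X^2 .
\]
The point $(0,0)$ has order $N$ for the following values of $\nu$ and $\lambda$ \cite[Table 3]{Kub76}. The last column gives the discriminant.
\[
\begin{array}{c|c|c|l}
N&\nu&\lambda&\Delta(t)\\ \hline
5&t&t&t^5(t^2-11t-1)\\
7&t(t-1)&t\nu&t^7(t-1)^7(t^3-8t^2+5t+1)\\
9&t^2(t-1)&(t^2-t+1)\nu&t^9(t-1)^9(t^2-t+1)^3(t^3-6t^2+3t+1)
\end{array}
\]
In each case $\Delta$ has a simple root $\tau$, which is an algebraic integer. At a simple zero of the discriminant, in residue characteristic different from $2$ and $3$, the identity $c_4^3-c_6^2=1728\Delta$ forces $c_4$ to be a unit. So $j(A)$ has a pole at $\tau$ and is nonconstant.

By Chebotarev's theorem, infinitely many places of $K$ split completely in $K(\mu_N,\tau)$. Choose one, $v_0$, whose residue field has at least $q_0$ elements and which is prime to $6M$ and to the norm of $\Delta'(\tau)$. View $\tau$ in $K_{v_0}$ and choose $t_0\in K$ with $v_0(t_0-\tau)=1$. Then $v_0(\Delta(t_0))=1$, and the same identity gives $v_0(j(A_{t_0}))=-1$.
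\end{proof}

For the rest of the paper, $N\geq3$ is any odd integer and $A$ is any curve satisfying $(*)$. We fix an unramified class $\gamma\in H^1(K_{v_0},\Lambda(2))$ of order $N$. Let $W_{v_0}$ be the open set provided by Lemma \ref{lem:local}(3). For each finite place $v\neq v_0$, let $W_v$ be the open set provided by Lemma \ref{lem:local}(1).

\begin{proposition}\label{prop:param}
There exist a finite set $S$ of finite places of $K$, containing $v_0$ and the divisors of $M$, and nonconstant rational functions $u(\theta),x(\theta)\in K(\theta)$, with the following property. For every $\theta\in\P^1(K)$, the values $u=u(\theta)$ and $x=x(\theta)$ are finite, and
\begin{enumerate}[label=(\roman*)]
\item $A$ has good reduction at $t=u$, and $v_0(j(A_u))$ is negative and prime to $N$;
\item $x\in W_v$ for every $v\in S$;
\item for every finite place $v\notin S$, either $v(x)>0$ or $A_u$ has good reduction at $v$.
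\end{enumerate}
\end{proposition}

\begin{proof}
Choose a nonconstant monic polynomial $D\in K[t]$ with $D(t_0)\neq0$, and a Weierstrass equation for $A$ over $K[t,1/D]$ whose discriminant is a unit in this ring. After a small $v_0$-adic perturbation of $t_0$, we may assume that $1+t_0D(t_0)\neq0$. Put
\[
f(t)=\frac{\kappa\,D(t)}{1+tD(t)},
\]
where $\kappa\in K^*$ is chosen so that $f(t_0)\in W_{v_0}$. Note that $f(\infty)=0$.

Take $S$ to contain $v_0$ and the divisors of $M$. Enlarge it so that $\kappa$ and the coefficients of $D$ lie in the ring $\mathcal{O}_S$ of $S$-integers, and so that the Weierstrass equation defines an elliptic curve over $\mathcal{O}_S[t,1/D]$. Let $v\notin S$, and let $u\in K$ satisfy $D(u)(1+uD(u))\neq0$.
\begin{itemize}
\item If $v(u)<0$, then $v(f(u))=v(\kappa)-v(u)>0$.
\item If $v(u)\geq0$ and $v(D(u))>0$, then $v(f(u))>0$.
\item In the remaining case, $A_u$ has good reduction at $v$.
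\end{itemize}
So (iii) holds whenever $x=f(u)$.

Next we choose a nonempty open set $V_v\subset K_v$ for each $v\in S$. Let $V_{v_0}$ be a neighborhood of $t_0$ on which $D(t)(1+tD(t))$ does not vanish, $v_0(j(A_t))$ is constant, and $f$ takes values in $W_{v_0}$. For $v\in S\setminus\{v_0\}$, let $V_v$ consist of the elements of sufficiently large absolute value, so that $f(V_v)\subset W_v$.

By weak approximation there exist $u_0,e\in K$ such that, for all $v\in S$, the element $u_0$ lies in $V_v$ and $e$ is not a square in $K_v$. The function $1/(\theta^2-e)$ has no pole on the compact set $\P^1(K_v)$, so it is bounded there. Hence, if $\epsilon\in K^*$ is small enough at all $v\in S$, then
\[
u(\theta)=u_0+\frac{\epsilon}{\theta^2-e}
\]
maps $\P^1(K_v)$ into $V_v$ for every $v\in S$. The functions $u(\theta)$ and $x(\theta)=f(u(\theta))$ satisfy (i)--(iii).
\end{proof}

\section{Algebraic families of genus one curves}\label{sec:families}

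\subsection{Construction of the families}
Let $\psi\colon A\To B$ be the quotient by the given point of order $N$, and let $\varphi\colon B\To A$ be the dual isogeny. We have $\ker\psi=\Lambda$, and the Weil pairing identifies $\ker\varphi$ with $\Lambda(1)$.

Let $U\subset\P^1$ be the open subscheme on which $u(\theta)$ and $x(\theta)$ are regular, $A$ has good reduction at $u(\theta)$, and $4x(\theta)^{2N}+1\neq0$. Pulling back $C\To\P^1$ along $x(\theta)$ gives an \'etale double cover $\widetilde U\To U$ together with a morphism $\widetilde U\To C$. We define
\[
\bE\To U
\]
to be the quadratic twist of $B_{u(\theta)}$ by $\widetilde U$, that is, by $4x(\theta)^{2N}+1$. It contains the corresponding twist $\boldsymbol\mu$ of $\Lambda(1)$.

Since $N$ is odd, pullback identifies $H^1(U,\boldsymbol\mu)$ with the part of $H^1(\widetilde U,\Lambda(1))$ on which the covering involution acts by $-1$. By Lemma \ref{lem:alpha}(1), the pullbacks of $\alpha_1$ and $\alpha_2$ to $\widetilde U$ therefore come from $\boldsymbol\mu$-torsors $Z_1$ and $Z_2$ over $U$. We define
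\[
\bX_i=(\bE\times_UZ_i)/\boldsymbol\mu\To U,\qquad i=1,2,
\]
to be the induced $\bE$-torsors.

\subsection{Geometry of the families}

\begin{proposition}\label{prop:geom}
The open set $U$ contains $\P^1(K)$. The morphisms $\bX_i\To U$ are smooth and proper, and their fibers are curves of genus one. If $j(A)$ is nonconstant, then so is $j(\bE)$.
\end{proposition}

\begin{proof}
The first assertion follows from Proposition \ref{prop:param}(i) and (ii), because $4x^{2N}+1$ has no zero on $W_{v_0}$. The second holds because $\bX_i$ becomes isomorphic to $\bE$ over the finite \'etale cover $Z_i\To U$. If $j(A)$ is nonconstant, then $A$ has potentially multiplicative reduction at some place of $K(t)/K$, and so does the isogenous curve $B$. Hence $j(B)$ is nonconstant, and so is $j(\bE)=j(B)\circ u$.
\end{proof}

\section{Arithmetic of the families}\label{sec:arith}

\subsection{The main statement}
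Together with Lemma \ref{lem:kubert} and Proposition \ref{prop:geom}, the next theorem proves Theorem \ref{thm:main}.

\begin{thm}\label{thm:arith}
Let $N\geq3$ be odd. Let $A$ be an elliptic curve over $K(t)$ that has a point of order $N$ and satisfies $(*)$. Let $\bE$, $\bX_1$ and $\bX_2$ be the families constructed in \S\ref{sec:families}, and let $\theta\in\P^1(K)$.
\begin{enumerate}
\item The curves $\bX_{1,\theta}$ and $\bX_{2,\theta}$ have points in every completion of $K$.
\item For $(m_1,m_2)\in\Lambda^2\setminus\{0\}$, the class $m_1[\bX_{1,\theta}]+m_2[\bX_{2,\theta}]$ is nonzero in $H^1(K,\bE_\theta)$.
\end{enumerate}
In particular, the two classes generate a subgroup $(\Z/N)^2$ of $\sha(K,\bE_\theta)$.
\end{thm}

\noindent\textit{Summary of the proof.}
We pass to a field $k$ of degree at most $2$ over which the twist disappears, and sort the places of $k$ into three types. Part (1) is then immediate (\S\ref{sec:loc}). For part (2), we attach to a hypothetical global point a class in $\Br(k)$ and compute its invariants type by type (\S\ref{sec:glob}).

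\medskip
Fix $\theta\in\P^1(K)$, and put $u=u(\theta)$ and $x=x(\theta)$. Let $P$ be a closed point of $C_K$ above $x$ and let $k$ be its residue field, so that $[k:K]\leq2$. By construction, there is an isomorphism $\bE_\theta\times_Kk\simeq B_u\times_Kk$ that carries the class of $\bX_{i,\theta}$ to the image of $\alpha_i(P)$ under
\begin{equation}\label{eq:toB}
H^1(k,\Lambda(1))\To H^1(k,B_u).
\end{equation}

\begin{lemma}\label{lem:types}
There are exactly $[k:K]$ places of $k$ above $v_0$. Each of them satisfies
\begin{enumerate}[label=(\alph*)]
\item $k_w=K_{v_0}$, and $T(P)$ is central of class $\gamma$ over $k_w$.
\end{enumerate}
Every other finite place $w$ of $k$ satisfies at least one of the following.
\begin{enumerate}[label=(\alph*),start=2]
\item The torsor $T(P)$ is trivial over $k_w$.
\item We have $w\nmid N$, the curves $A_u$ and $B_u$ have good reduction at $w$, and $T(P)$ is unramified at $w$.
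\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the place of $K$ below $w$. Suppose first that $v\in S$. By Proposition \ref{prop:param}(ii), we have $x\in W_v$. So $v$ splits in $k$, and each embedding $k\To K_v$ sends $P$ to one of the two points above $x$. Lemma \ref{lem:local}(3) gives (a) when $v=v_0$, and Lemma \ref{lem:local}(1) gives (b) otherwise.

Now suppose that $v\notin S$, so that $w\nmid M$. If $v(x)>0$, then Lemma \ref{lem:local}(2) gives (b). Otherwise $A_u$ has good reduction at $v$ by Proposition \ref{prop:param}(iii). The same holds for the isogenous curve $B_u$, and Lemma \ref{lem:local}(2) gives (c).
\end{proof}

\subsection{Local solvability}\label{sec:loc}

\begin{proof}[Proof of Theorem \ref{thm:arith}(1)]
Let $w$ be a finite place of $k$. If $w$ is of type (a) or (b), then $\alpha_i(P)$ vanishes over $k_w$. If $w$ is of type (c), then $\alpha_i(P)$ is unramified, so its image in $H^1(k_w,B_u)$ comes from
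\[
H^1\bigl(k_w^{\mathrm{nr}}/k_w,\,B_u(k_w^{\mathrm{nr}})\bigr).
\]
This group vanishes for an abelian variety with good reduction \cite[I, Proposition 3.8]{Mil06}.

So, for each place $v$ of $K$, the class of $\bX_{i,\theta}$ is killed by an extension of $K_v$ of degree at most $2$. For archimedean $v$ this is automatic. Since the class is also killed by the odd integer $N$, it vanishes over $K_v$.
\end{proof}

\subsection{Nonexistence of global points}\label{sec:glob}

The isogeny $\psi$ gives an exact sequence of Galois modules over $K$,
\begin{equation}\label{eq:eta}
0\To\Lambda\To A_u[N]\xrightarrow{\ \psi\ }\Lambda(1)\To0,
\end{equation}
where $\Lambda(1)=\ker\varphi$. Let $\eta\in H^1(K,\Lambda(-1))$ be its class.

\begin{lemma}\label{lem:inv}
The class $\eta\cup\gamma\in H^2(K_{v_0},\Lambda(1))=\Br(K_{v_0})[N]$ has order $N$.
\end{lemma}

\begin{proof}
The inertia group $I$ at $v_0$ acts trivially on both ends of \eqref{eq:eta}. So it acts on $A_u[N]$ through the homomorphism $\eta|_I\colon I\To\Lambda(-1)$. By Proposition \ref{prop:param}(i), the curve $A_u$ is, up to a quadratic twist, a Tate curve over $K_{v_0}$ whose parameter has valuation prime to $N$ \cite[V, \S5]{Sil94}. Hence the image of $I$ in $\operatorname{Aut}(A_u[N])$ contains an element of order $N$, and $\eta|_I$ is surjective.

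The field $K_{v_0}$ contains $\mu_N$. After a choice of primitive $N$-th root of unity, $\eta$ becomes the Kummer class of an element $b$ with $v_0(b)$ prime to $N$, and $\gamma$ becomes an unramified character of order $N$. The invariant of their cup product is $\pm v_0(b)\gamma(\mathrm{Frob})$, which has order $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}(2)]
Suppose that the class in question vanishes for some $(m_1,m_2)\neq0$. Then
\[
\beta=m_1\alpha_1(P)+m_2\alpha_2(P)
\]
lies in the kernel of \eqref{eq:toB}. So $\beta=\delta_\varphi(Q)$ for some $Q\in A_u(k)$, where $\delta_\varphi$ is the connecting map of the isogeny $\varphi$.

\medskip
\noindent\textbf{Step 1. A module attached to the Heisenberg cover.}
Choose a $2\times2$ matrix $m$ over $\Lambda$ with first row $(m_1,m_2)$ and $\det m\neq0$. For the second row one can take $(0,1)$ if $m_1\neq0$, and $(1,0)$ otherwise. Twisting $\Lambda(2)\oplus\Lambda(1)\oplus\Lambda$ by the $H$-torsor $[m]_*T(P)$ gives a Galois module $R$ over $k$ with a filtration $R_1\subset R_2\subset R$. Its graded pieces are
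\[
R_1=\Lambda(2),\qquad R_2/R_1=\Lambda(1),\qquad R/R_2=\Lambda .
\]
The extension $R_2$ of $\Lambda(1)$ by $\Lambda(2)$ has class $\beta$. Let $\omega\in H^1(k,R_2)$ be the class of the extension $R$ of $\Lambda$ by $R_2$.

Lemma \ref{lem:types} determines the localizations $\omega_w$.
\begin{itemize}
\item At a place of type (a), the torsor $[m]_*T(P)$ is central of class $(\det m)\gamma$. So $\omega_w$ is the image of $(\det m)\gamma$ under $H^1(k_w,R_1)\To H^1(k_w,R_2)$.
\item At a place of type (b), the torsor is trivial, so $\omega_w=0$.
\item At a place of type (c), the module $R$ is unramified, and so is $\omega_w$.
\end{itemize}

\medskip
\noindent\textbf{Step 2. A module attached to the point.}
Let $\xi\in H^1(k,A_u[N])$ be the Kummer class of $Q$ for multiplication by $N$. Since $\varphi\circ\psi=[N]$, we have $\psi_*\xi=\delta_\varphi(Q)=\beta$. Take the extension of $\Lambda$ by $A_u[N]$ with class $\xi$ and tensor it with $\Lambda(1)$. This gives an exact sequence
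\[
0\To A_u[N](1)\To V\To\Lambda(1)\To0 .
\]
The module $V$ is unramified at every place of type (c), because $k([N]^{-1}Q)$ is unramified at places of good reduction prime to $N$ \cite[VIII, Proposition 1.5]{Sil09}.

By \eqref{eq:eta}, the module $A_u[N](1)$ contains $\Lambda(1)$ with quotient $\Lambda(2)$. The quotient of $V$ by this copy of $\Lambda(1)$ is an extension of $\Lambda(1)$ by $\Lambda(2)$ with class $\psi_*\xi=\beta$. It is therefore isomorphic, as an extension, to $R_2$. Fixing such an isomorphism, we obtain a commutative diagram of Galois modules over $k$ with exact rows:
\begin{equation}\label{eq:diagram}
\begin{array}{ccccccccc}
0&\To&\Lambda(1)&\To&A_u[N](1)&\To&R_1&\To&0\\
&&\|&&\downarrow&&\downarrow&&\\
0&\To&\Lambda(1)&\To&V&\To&R_2&\To&0.
\end{array}
\end{equation}

\medskip
\noindent\textbf{Step 3. The reciprocity law.}
Let $\partial$ be the connecting map of the bottom row of \eqref{eq:diagram}, and put
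\[
\mathcal{A}=\partial(\omega)\in H^2(k,\Lambda(1))=\Br(k)[N].
\]
We compute its local invariants.
\begin{itemize}
\item At an archimedean place, the invariant is zero because $N$ is odd.
\item At a place of type (b), it is zero because $\omega_w=0$.
\item At a place of type (c), the bottom row of \eqref{eq:diagram} and the class $\omega_w$ are unramified. So $\mathcal{A}_w$ is inflated from $H^2$ of the finite residue field with coefficients in $\Lambda(1)$, which vanishes.
\item At a place of type (a), the diagram shows that $\mathcal{A}_w$ is the image of $(\det m)\gamma$ under the connecting map of the top row. That row is the twist of \eqref{eq:eta} by $\Lambda(1)$, so its connecting map is the cup product with $\eta$, up to a sign that does not depend on $w$.
\end{itemize}
The class $\eta$ is defined over $K$, so the $[k:K]$ places of type (a) contribute equally. Hence
\[
\sum_w\inv_w(\mathcal{A})=\pm[k:K]\cdot\det m\cdot\inv_{v_0}(\eta\cup\gamma).
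\]
Here $[k:K]$ is prime to $N$, the element $\det m$ is nonzero in $\Z/N$, and $\inv_{v_0}(\eta\cup\gamma)$ has order $N$ by Lemma \ref{lem:inv}. So the sum is nonzero. This contradicts the reciprocity law for $\Br(k)$ and completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{thm:arith} allows $A$ to be constant. It thus applies, for any odd $N$, to every elliptic curve over $K$ that has a point of order $N$ and a place $v_0$ as in $(*)$. The result is then a pencil of quadratic twists of the quotient of that curve by the point. The restriction to $N\in\{5,7,9\}$ in Theorem \ref{thm:main} enters only through Lemma \ref{lem:kubert}.
\end{remark}

\begin{thebibliography}{CTP00}

\bibitem[B\"ol75]{Bol75} R. B\"olling, \emph{Die Ordnung der Schafarewitsch-Tate-Gruppe kann beliebig gro\ss{} werden}, Math. Nachr. \textbf{67} (1975), 157--179.

\bibitem[Cas62]{Cas62} J. W. S. Cassels, \emph{Arithmetic on curves of genus $1$. IV. Proof of the Hauptvermutung}, J. Reine Angew. Math. \textbf{211} (1962), 95--112.

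\bibitem[Cas64]{Cas64} J. W. S. Cassels, \emph{Arithmetic on curves of genus $1$. VI. The Tate--\v{S}afarevi\v{c} group can be arbitrarily large}, J. Reine Angew. Math. \textbf{214/215} (1964), 65--70.

\bibitem[CTP00]{CTP00} J.-L. Colliot-Th\'el\`ene and B. Poonen, \emph{Algebraic families of nonzero elements of Shafarevich--Tate groups}, J. Amer. Math. Soc. \textbf{13} (2000), 83--99.

\bibitem[Dwy75]{Dwy75} W. G. Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra \textbf{6} (1975), 177--190.

\bibitem[Fis01]{Fis01} T. Fisher, \emph{Some examples of $5$ and $7$ descent for elliptic curves over $\Q$}, J. Eur. Math. Soc. \textbf{3} (2001), 169--201.

\bibitem[Fis03]{Fis03} T. Fisher, \emph{The Cassels--Tate pairing and the Platonic solids}, J. Number Theory \textbf{98} (2003), 105--155.

\bibitem[GL12]{GL12} J. Gillibert and A. Levin, \emph{Pulling back torsion line bundles to ideal classes}, Math. Res. Lett. \textbf{19} (2012), 1171--1184.

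\bibitem[HL23]{HL23} K. Huang and Y. Liang, \emph{Hasse principle violation for algebraic families of del Pezzo surfaces of degree $4$ and hyperelliptic curves of genus congruent to $1$ modulo $4$}, arXiv preprint, 2023.

\bibitem[Kub76]{Kub76} D. S. Kubert, \emph{Universal bounds on the torsion of elliptic curves}, Proc. London Math. Soc. (3) \textbf{33} (1976), 193--237.

\bibitem[Mat07]{Mat07} K. Matsuno, \emph{Construction of elliptic curves with large Iwasawa $\lambda$-invariants and large Tate--Shafarevich groups}, Manuscripta Math. \textbf{122} (2007), 289--304.

\bibitem[Maz77]{Maz77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem[Mil06]{Mil06} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem[MS21]{MS21} A. Morgan and A. Smith, \emph{The Cassels--Tate pairing for finite Galois modules}, arXiv:2103.08530.

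\bibitem[Poo01]{Poo01} B. Poonen, \emph{An explicit algebraic family of genus-one curves violating the Hasse principle}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 263--274.

\bibitem[Poo09]{Poo09} B. Poonen, \emph{Existence of rational points on smooth projective varieties}, J. Eur. Math. Soc. \textbf{11} (2009), 529--543.

\bibitem[R\'ed39]{Red39} L. R\'edei, \emph{Ein neues zahlentheoretisches Symbol mit Anwendungen auf die Theorie der quadratischen Zahlk\"orper. I}, J. Reine Angew. Math. \textbf{180} (1939), 1--43.

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Sil94]{Sil94} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Grad. Texts in Math. 151, Springer, 1994.

\bibitem[Sil09]{Sil09} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\bibitem[Yam70]{Yam70} Y. Yamamoto, \emph{On unramified Galois extensions of quadratic number fields}, Osaka J. Math. \textbf{7} (1970), 57--76.

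\end{thebibliography}

\end{document}
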